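# Maximal sections of ℓ_p balls and of the polydisc

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the maximal volume of a $k$-dimensional complex section of the $n$-dimensional polydisc, for all $n$ and $k$. For every $2<p<\infty$ we determine the maximal $k$-dimensional sections of the real and complex $\ell_p^n$ balls once $n/k$ exceeds an explicit constant depending only on $p$. This constant has the optimal order as $p\to2$. For real scalars and $p\ge150$, the condition $n\ge2k$ suffices. We also prove a dual theorem on minimal projections.

## 1. Introduction

Let $\mathbb F$ be $\mathbb R$ or $\mathbb C$, let $d=\dim_{\mathbb R}\mathbb F$, and let $B_p^n$ be the unit ball of the $\ell_p$ norm on $\mathbb F^n$. For a $k$-dimensional $\mathbb F$-linear subspace $H$ with orthogonal projection $P_H$, put
$$\mathcal S_p(H)=\frac{\operatorname{vol}(B_p^n\cap H)}{\operatorname{vol}(B_p^k)},\qquad \mathcal P_p(H)=\frac{\operatorname{vol}(P_HB_p^n)}{\operatorname{vol}(B_p^k)}.$$
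Throughout, $1\le k\le n$ and
$$n=qk+r\quad(0\le r<k),\qquad \Pi=q^{k-r}(q+1)^r,\qquad \alpha=\tfrac12-\tfrac1p .$$

Call $H$ **balanced** if it is spanned by $k$ vectors whose supports partition $\{1,\dots,n\}$ into sets of size $q$ or $q+1$, and whose nonzero entries have modulus one. A direct computation then gives $\mathcal S_p(H)=\mathcal P_p(H)=\Pi^{d\alpha}$.

### Previous results

See [13] for a survey.

* **The real cube.** Ball [1] found the maximal sections when $k\mid n$ or $k\ge n/2$. Ivanov and Tsiutsiurupa [9] treated $k=2$. Ky [10] recently proved that balanced subspaces are maximal for all $n,k$. With the symmetric Mahler inequality [15], this also gives the minimal projection volumes of the real $B_1^n$.
* **Finite $p$.** Barthe [3] proved $\mathcal S_p\le(n/k)^{k\alpha}$ for $p>2$ and $\mathcal P_p\ge(n/k)^{k\alpha}$ for $p<2$, over $\mathbb R$. These bounds are sharp when $k\mid n$. For real hyperplanes, Eskenazis, Nayar and Tkocz [8] showed that balanced sections are maximal for $p>10^{15}$. Brazitikos and Eskenazis [5] recently reached the optimal dimension-free range $p\ge26.26\ldots$.
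* **The polydisc** ($\mathbb F=\mathbb C$, $p=\infty$). Oleszkiewicz and Pełczyński [14] treated hyperplanes. The analogues of Ball's bounds, $\mathcal S_\infty\le\min\{(n/k)^k,2^{n-k}\}$ (see [4]), are sharp when $k\mid n$ or $k\ge n/2$.

To my knowledge, for $k\nmid n$ and $n>2k$ the maximum was not known for the polydisc or for any explicit finite $p>2$.

### New results

**Theorem 1.** Let $2<p<\infty$, and assume one of the following:

* (a) $\mathbb F=\mathbb R$ and $q\ge 6p/(p-2)$;
* (b) $\mathbb F=\mathbb R$, $p\ge150$ and $q\ge2$;
* (c) $\mathbb F=\mathbb C$ and $q\ge 8p/(p-2)$.

Then $\mathcal S_p(H)\le\Pi^{d\alpha}$, with equality exactly when $H$ is balanced.

**Theorem 2.** Let $\mathbb D$ be the unit disc. For all $n,k$ and every complex $k$-dimensional subspace $H\subset\mathbb C^n$,
$$\operatorname{vol}_{2k}(\mathbb D^n\cap H)\le \pi^k q^{k-r}(q+1)^r .$$
Balanced subspaces give equality. If $n\ge2k$, no others do.

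**Theorem 3.** Let $\mathbb F=\mathbb R$, $1<p<2$ and $q\ge40p/(2-p)$. Then $\mathcal P_p(H)\ge\Pi^{\alpha}$, with equality exactly when $H$ is balanced.

The order $1/(p-2)$ in Theorem 1(a) is optimal.

**Proposition 4.** There is an absolute constant $c>0$ with the following property. If $\mathbb F=\mathbb R$, $k\nmid n$ and $2<p<2+c/q$, then balanced subspaces do not maximize $\mathcal S_p$.

The numerical constants are not optimized, and for finite $p$ we do not settle the range $k>n/2$. The method also applies to the real cube with $n\ge 2k$, for which we claim no novelty.

### Method

The starting idea is from Lavi's theorem on diagonal products of stochastic matrices of bounded rank [11]. He rounds a continuous bound to a balanced partition by combining a *column-filling* estimate with a logarithmic inequality that has *two contact points*. Section 2 adapts this to the squared cosines between the coordinate functionals on $H$.

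The rounding requires a gain over the Brascamp–Lieb bound from each pair of functionals that are neither parallel nor orthogonal. Sections 3 and 4 extract this gain by mass transport, in the spirit of Barthe [2] and Cordero-Erausquin [7]. Section 5 estimates it.

## 2. Column filling

Let $v_i$ be the projection onto $H$ of the $i$th standard basis vector, so that $x_i=\langle x,v_i\rangle$ for $x\in H$. Discard the indices with $v_i=0$, and let $n'\le n$ be the number remaining. Put
$$c_i=|v_i|^2,\qquad u_i=v_i/|v_i|,\qquad y_{ij}=|\langle u_i,u_j\rangle|^2\in[0,1].$$
Since $\sum v_iv_i^*=I_H$,
$$\sum_ic_i=k,\qquad \sum_jc_jy_{ij}=1\quad\text{for each } i. \tag{1}$$
For $w:[0,1]\to[0,\infty)$ define
$$\mathcal E(w)=\sum_ic_i\log\frac1{c_i}-\sum_{i,j}c_ic_jy_{ij}\,w(y_{ij}).$$
Finally, let
$$\rho=1+\tfrac1q,\qquad L=\log\rho,\qquad h(y)=q(\rho^y-1),\qquad w_q(y)=\log\frac{y}{h(y)}.$$

**Lemma 5.** If $w>w_q$ on $(0,1)$, then $\mathcal E(w)\le\log\Pi$. Equality forces $H$ to be balanced.

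*Proof.* Fix $i$ and write $R_i=\sum_jy_{ij}=m+\theta$, with $m$ an integer and $0\le\theta<1$. The function $h$ is convex, with $h(0)=0$ and $h(1)=1$. A vertex of the polytope $\{y\in[0,1]^{n'}:\sum y_j=R_i\}$ has at most one fractional coordinate. Therefore
$$\sum_jh(y_{ij})\le m+h(\theta)\le q\rho^{R_i-q}. \tag{2}$$
The second inequality is equivalent to $q\rho^\theta(\rho^{m-q}-1)\ge m-q$. For $m\ge q$ this follows from Bernoulli's inequality. For $m<q$ it follows from $q\rho^\theta\le q+1$ and $1-\rho^{m-q}\le(q-m)/(q+1)$.

Apply Jensen's inequality with the probability weights $(c_jy_{ij})_j$. By (1) and (2),
$$\begin{aligned}\mathcal E(w)&=\sum_ic_i\sum_jc_jy_{ij}\log\frac{e^{-w(y_{ij})}}{c_j}\le\sum_ic_i\log\sum_jy_{ij}e^{-w(y_{ij})}\\&\le\sum_ic_i\log\sum_jh(y_{ij})\le\sum_ic_i\big(\log q+(R_i-q)L\big).\end{aligned}$$
By (1), $\sum c_iR_i=n'$. So the last sum equals $k\log q+(n'-qk)L\le\log\Pi$.

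Suppose equality holds. Then $n'=n$ and every $y_{ij}$ is $0$ or $1$, so the $v_i$ lie on $k$ mutually orthogonal lines. Equality in Jensen's inequality makes $c_j$ constant on each line. The number $m$ of vectors on a line satisfies $m=q\rho^{m-q}$. By strict convexity, the only solutions are $q$ and $q+1$. Hence $H$ is balanced. ∎

To bound $w_q$, let $\varphi(x)=\log((e^x-1)/x)$, with $\varphi(0)=0$. Since $\varphi'(x)=\frac12+\frac12\coth\frac x2-\frac1x$,
$$\tfrac12\le\varphi'(x)\le\tfrac12+\tfrac x{12}\qquad(x>0). \tag{3}$$
From now on write $s=\sqrt{1-y}$. Then
$$w_q(y)=\varphi(L)-\varphi(yL)\le s^2\Big(\frac L2+\frac{L^2(2-s^2)}{24}\Big).$$
We have $L+L^2/6<e^L-1=1/q$, and $L\le\log\frac32$ for $q\ge2$. Thus, on $(0,1)$,
$$w_q(y)<\frac{s^2}{2q}, \tag{4}$$
$$w_q(y)\le s^2(0.2165-0.0068s^2)\qquad(q\ge2). \tag{5}$$

## 3. A determinant inequality

Define the even convex function
$$\omega(x)=|x|-1+e^{-|x|}.$$

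**Lemma 6.** If real vectors $f_a$ satisfy $\sum f_af_a^{\mathsf T}=I$, then for all real numbers $t_a$,
$$\log\det\sum_ae^{t_a}f_af_a^{\mathsf T}\ \ge\ \sum_a|f_a|^2t_a+\frac12\sum_{a,b}(f_a\cdot f_b)^2\,\omega(t_a-t_b).$$

*Proof.* Set
$$J(t)=\log\det\sum_ae^{\min(t_a,t)}f_af_a^{\mathsf T}-\sum_a|f_a|^2\min(t_a,t).$$
This function is continuous and vanishes for $t\le\min t_a$. For $t\notin\{t_a\}$, put
$$B=\sum_{t_a>t}f_af_a^{\mathsf T},\qquad F=\sum_{t_b<t}(1-e^{t_b-t})f_bf_b^{\mathsf T}.$$
The matrix in $J(t)$ is $e^t(I-F)$, and its derivative is $e^tB$. Since $0\preceq F\prec I$, we have $(I-F)^{-1}\succeq I+F$. Hence
$$J'(t)=\operatorname{tr}\big((I-F)^{-1}B\big)-\operatorname{tr}B\ge\operatorname{tr}(FB)=\sum_{t_b<t<t_a}(f_a\cdot f_b)^2(1-e^{t_b-t}).$$
Integrate, using $\int_{t_b}^{t_a}(1-e^{t_b-t})\,dt=\omega(t_a-t_b)$. ∎

## 4. Transport with a pairwise remainder

We use the following standard facts, due to Brenier [6] and McCann [12]; see also [16, Chapter 4]. Here $D^2$ is the Alexandrov Hessian, which exists almost everywhere for a convex function, and $\gamma$ is the standard Gaussian density.

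* For a convex $\psi:\mathbb R^m\to\mathbb R$ and a Borel $F\ge0$, we have $\int F(\nabla\psi)\det D^2\psi\le\int F$.
* For a probability density $f$ with finite second moment, there is a convex $\phi:\mathbb R^m\to\mathbb R$ whose gradient pushes $\gamma$ to $f$. It satisfies $\gamma=f(\nabla\phi)\det D^2\phi$ almost everywhere.

Identify $\mathbb F$ with $\mathbb R^d$ and let $V(z)=|z|^p$. For $p=\infty$, let $V=0$ on the closed unit ball and $V=\infty$ outside it. Put $Z=\int_{\mathbb F} e^{-V}$.

Let $T=\nabla\psi_0$ be the radial increasing map that pushes $\gamma$ to $e^{-V}/Z$. The potential $\psi_0$ is convex. For a standard Gaussian $g\in\mathbb R^d$,
$$\gamma=Z^{-1}e^{-V(T)}\det DT,\qquad \mathbb EV(T(g))=d/p. \tag{6}$$

Let $a(z)=DT(z)^{-1}$. Its eigenvectors are $e_1(z)=z/|z|$ and, when $d=2$, also $e_2(z)=\mathrm iz/|z|$. Write the eigenvalues as $\exp\ell_\mu(z)$. The variables $\ell_\mu(g)$ are integrable, by (6) and the formula $\ell_2(z)=\log(|z|/|T(z)|)$.

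For standard Gaussians $g,\tilde g\in\mathbb R^d$ that are jointly Gaussian with cross-covariance $\sqrt y\,I$, define
$$W(y)=\frac1d\,\mathbb E\sum_{\mu,\nu=1}^d\big(e_\mu(g)\cdot e_\nu(\tilde g)\big)^2\,\omega\big(\ell_\mu(g)-\ell_\nu(\tilde g)\big). \tag{7}$$
The function $W$ depends only on $p$ and $\mathbb F$.

**Proposition 7.** Let $w=W/(2|\alpha|)$.

1. If $2<p\le\infty$, then $\log\mathcal S_p(H)\le d\alpha\,\mathcal E(w)$.
2. If $1<p<2$ and $\mathbb F=\mathbb R$, then $\log\mathcal P_p(H)\ge-|\alpha|\,\mathcal E(w)$.

*Proof.* **Step 1: an inequality on $\mathbb R^d$.** We claim that every convex $\psi:\mathbb R^d\to\mathbb R$ satisfies
$$\mathbb E\operatorname{tr}\big(a(g)D^2\psi(g)\big)\le d+\mathbb EV(\nabla\psi(g))-d/p. \tag{8}$$
Assume the right side is finite, and put $\psi_\tau=(1-\tau)\psi_0+\tau\psi$ for $0<\tau\le\frac12$. By the first fact above and (6),
$$\mathbb E\Big[e^{V(T)-V(\nabla\psi_\tau)}\det\big((1-\tau)I+\tau aD^2\psi\big)\Big]\le1.$$
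Convexity of $V$ and Jensen's inequality give
$$\mathbb E\,\tfrac1\tau\log\det\big((1-\tau)I+\tau aD^2\psi\big)\le\mathbb EV(\nabla\psi)-d/p.$$
The eigenvalues of $aD^2\psi$ are nonnegative, so the integrand is at least $-2d$. As $\tau\to0$ it tends to $\operatorname{tr}(aD^2\psi)-d$. Fatou's lemma proves (8).

**Step 2: sections.** By homogeneity,
$$\mathcal S_p(H)=Z^{-k}\int_He^{-\sum V(x_i)}\,dx.$$
Let $G$ be a standard Gaussian in $H\cong\mathbb R^{dk}$. Choose a convex $\phi$ such that $X=\nabla\phi(G)$ has density proportional to $e^{-\sum V(x_i)}$, and put $M=D^2\phi(G)$. Homogeneity also gives $\mathbb E\sum V(X_i)=dk/p$. Take logarithms and expectations in the Jacobian equation for $\phi$ and in (6). This yields
$$\log\mathcal S_p(H)=\mathbb E\log\det M+k\,\mathbb E\log\det a(g). \tag{9}$$

Define the real-linear maps $\pi_ix=\langle x,u_i\rangle\in\mathbb R^d$, and set
$$G_i=\pi_iG,\qquad A=\sum_ic_i^{1+\alpha}\,\pi_i^{\mathsf T}a(G_i)\pi_i .$$
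Condition on $G^\perp=G-G_iu_i$, which is independent of $G_i$. Apply (8) to $\psi(z)=c_i^\alpha\phi(G^\perp+zu_i)$ and multiply by $c_i$. Since $c_iV(c_i^\alpha\pi_iX)=V(X_i)$, we get
$$c_i^{1+\alpha}\,\mathbb E\operatorname{tr}\big(a(G_i)\pi_iM\pi_i^{\mathsf T}\big)\le dc_i+\mathbb EV(X_i)-dc_i/p.$$
Summing over $i$ gives $\mathbb E\operatorname{tr}(AM)\le dk$. Since $\log\det(AM)\le\operatorname{tr}(AM)-dk$, equation (9) implies
$$\log\mathcal S_p(H)\le-\mathbb E\log\det A+k\,\mathbb E\log\det a(g). \tag{10}$$

Apply Lemma 6 to $A$, with vectors $f_{i\mu}=e_\mu(G_i)v_i$ and exponents $\alpha\log c_i+\ell_\mu(G_i)$.

For a fixed pair $(i,j)$, multiplying $v_j$ by a unimodular scalar changes neither $f_{j\nu}$ nor $\ell_\nu(G_j)$. We may therefore assume $\langle u_i,u_j\rangle=\sqrt{y_{ij}}$. The expected contribution of this pair is then $\frac d2c_ic_jy_{ij}$ times the expression (7) at $y_{ij}$, with every argument of $\omega$ shifted by $b=\alpha\log(c_i/c_j)$.

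That expression is convex in $b$. It is also even in $b$, because $(g,\tilde g)$ is exchangeable. So it is smallest at $b=0$, and
$$\mathbb E\log\det A\ge k\,\mathbb E\log\det a(g)+d\alpha\sum_ic_i\log c_i+\frac d2\sum_{i,j}c_ic_jy_{ij}W(y_{ij}).$$
Together with (10), this proves part 1.

**Step 3: projections.** Let $\|\cdot\|$ be the norm on $H$ with unit ball $P_HB_p^n$. Then $\mathcal P_p(H)=Z^{-k}\int_He^{-\|x\|^p}dx$. The map
$$\Theta(G)=\sum_ic_i^{1/p}T(G_i)v_i$$
satisfies
$$\|\Theta\|^p\le\sum_i c_iV(T(G_i)),\qquad D\Theta=\sum_ic_i^{|\alpha|}T'(G_i)v_iv_i^{\mathsf T}\succ0.$$
In particular, $\Theta$ is injective. Change of variables, Jensen's inequality and (6) give
$$\log\mathcal P_p(H)\ge\mathbb E\log\det D\Theta-k\,\mathbb E\log T'(g).$$
Apply Lemma 6 and remove the shifts as in Step 2. Since $\log T'=-\ell_1$ and $\omega$ is even, the same function $W$ appears. This proves part 2. ∎

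By Lemma 5 and Proposition 7, the bounds and equality statements in Theorems 1–3 hold whenever
$$\frac{W(y)}{2|\alpha|}>w_q(y)\qquad(0<y<1). \tag{$*$}$$

## 5. Proofs of the theorems

Put $U=|g|^2/2$, $N=V(T(g))$ and $S=U-N$. A tilde denotes the same function of $\tilde g$. Let
$$D=U-\tilde U,\qquad Y=S-\tilde S,\qquad \sigma^2=2\operatorname{Var}S,\qquad\kappa=2\operatorname{Cov}(S,U).$$

For finite $p$, the variables $U$ and $N$ have gamma distributions with scale one and shapes $d/2$ and $d/p$. Their means and variances equal their shapes, and $N$ is an increasing function of $U$. Expanding $\operatorname{Var}(U-S)$ gives
$$\kappa=d\alpha+\sigma^2/2. \tag{11}$$
For $p>2$, put $\varepsilon=\sqrt{2/p}$. The triangle inequality in $L^2$ gives
$$\sigma\ge\sqrt d\,(1-\varepsilon)\ge\sqrt d\,\alpha. \tag{12}$$

We use four more observations.

(i) By (6), $\sum_\mu\ell_\mu(g)-S$ is constant. Thus $W=\mathbb E\omega(Y)$ when $d=1$. When $d=2$, pair the terms of (7) with equal coefficients. Convexity then gives $W\ge\mathbb E\omega(Y/2)$.

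(ii) We have $D=\frac12(g-\tilde g)\cdot(g+\tilde g)=s\,\xi\cdot\eta$, where $\xi,\eta$ are independent standard Gaussians. For $d=1$ this gives $\mathbb ED^2=s^2$ and $\mathbb ED^4=9s^4$. For $d=2$, the variable $|D|$ is exponential with mean $s$, so $\mathbb ED^2=2s^2$ and $\mathbb ED^4=24s^4$.

(iii) Since $\mathbb E[D\mid g]=s^2(U-d/2)$, every square-integrable $F=F(g)$ satisfies $\mathbb E[D(F-\tilde F)]=2s^2\operatorname{Cov}(F,U)$. In particular, $\mathbb E[DY]=s^2\kappa$.

(iv) The Hermite expansion shows that $\operatorname{Cov}(S,\tilde S)\ge0$. Hence $\mathbb EY^2\le\sigma^2$.

Finally, $\omega(x)\ge x^2/(2+|x|)$, since this is equivalent to $\tanh(|x|/2)\le|x|/2$. By Cauchy–Schwarz,
$$W\ge\mathbb E\frac{Y^2}{2d^2+d|Y|}\ge\frac{(\mathbb E[DY])^2}{\mathbb E[D^2(2d^2+d|Y|)]}.$$
Using $\mathbb E[D^2|Y|]\le\sigma(\mathbb ED^4)^{1/2}$, we obtain
$$W\ge\frac{s^2\kappa^2}{2+3\sigma}\quad(d=1),\qquad W\ge\frac{s^2\kappa^2}{16+10\sigma}\quad(d=2). \tag{13}$$

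### Theorem 1(a) and (c)

For $d=1$, (11) and (12) give $\kappa^2\ge\alpha^2(1+\sigma)$. By (13), $W\ge s^2\alpha^2/3$.

For $d=2$, they give $\kappa^2\ge4\alpha^2(1+\sigma/\sqrt2)$. By (13), $W\ge s^2\alpha^2/4$.

By (4), condition $(*)$ holds when $q\ge3/\alpha$ and $q\ge4/\alpha$, respectively. These are the stated hypotheses. ∎

### Theorem 1(b)

Put $\Delta=N-\tilde N$, so that $Y=D-\Delta$ and $D\Delta\ge0$. Convexity and $|\omega'(x)|\le\min(|x|,1)$ give
$$\omega(Y)\ge\omega(D)-\min(D\Delta,|\Delta|).$$
By (iii) and Cauchy–Schwarz, $\mathbb E[D\Delta]\le\varepsilon s^2$. Also $\mathbb E|\Delta|\le2\mathbb EN=\varepsilon^2$. Therefore
$$W/s^2\ge\Lambda(s)-\min(\varepsilon,\varepsilon^2/s^2),\qquad \Lambda(s)=s^{-2}\,\mathbb E\omega(s\xi\eta).$$

The function $\Lambda$ is decreasing, because $\omega(x)/x^2=\int_0^1(1-u)e^{-u|x|}du$. In polar coordinates,
$$s^2\Lambda(s)=\frac{2s}\pi-1+\frac2\pi\int_0^{\pi/2}\frac{dt}{1+s\sin t}=\frac{2s}\pi-1+\frac{2\arccos s}{\pi\sqrt{1-s^2}}.$$
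Hence
$$\Lambda(\tfrac12)=\frac4\pi-4+\frac{16}{3\sqrt3}>0.352,\qquad\Lambda(1)=\frac4\pi-1>0.273.$$

For $p\ge150$ we have $\varepsilon^2\le1/75$. If $s\le\frac12$, then $W/s^2>0.352-0.116$. If $s\ge\frac12$, then $W/s^2>0.273-4/75$. Both bounds exceed $0.219$. Since $2\alpha\le1$, (5) gives $(*)$. ∎

### Theorem 3

Put $\beta=|\alpha|\in(0,\frac12)$ and $b=1/p=\frac12+\beta$. Write $N=\chi(U)$, where $\chi$ is smooth on $(0,\infty)$ with $\chi'>0$.

Integration by parts gives $\operatorname{Cov}(X,F(X))=\mathbb E[XF'(X)]$ for a gamma variable $X$ of scale one and an increasing $C^1$ function $F$ with $F(X)\in L^2$. Apply this to both $U$ and $N$, and then use Cauchy–Schwarz:
$$\operatorname{Cov}(U,N)=\mathbb E[U\chi'(U)]=\mathbb E[N/\chi'(U)]\ge\mathbb E\sqrt{UN}.$$

The monotone coupling maximizes $\mathbb E[\sqrt U\sqrt N]$ for given marginals. Compare it with the coupling $U=BN$, where $B\sim\mathrm{Beta}(\frac12,\beta)$ is independent of $N$. This gives
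$$2\operatorname{Cov}(U,N)\ge\frac{2\Gamma(b+1)}{\sqrt\pi\,\Gamma(b+\frac12)}=\Big(\int_0^{\pi/2}\cos^{1+2\beta}t\,dt\Big)^{-1}\ge\Big(\frac4\pi\Big)^{2\beta}.$$
The last step is Hölder's inequality between the exponents $1$ and $2$. Thus
$$-\kappa=2\operatorname{Cov}(U,N)-1\ge2\beta\log(4/\pi)>0.48\beta.$$
By (11), $\sigma^2=2(\kappa+\beta)<1.04\beta<0.52$. Now (13) gives $W\ge s^2\beta^2/20$. By (4), condition $(*)$ holds when $q\ge20/\beta$, which is the hypothesis. ∎

### Theorem 2 for $n\ge2k$

Here $d=2$, $2\alpha=1$ and $T(g)=\sqrt{1-e^{-U}}\,g/|g|$. Up to a common additive constant,
$$\ell_1=\tfrac12\big(U+\varphi(U)\big),\qquad\ell_2=\tfrac12\big(U-\varphi(U)\big).$$
Let $\vartheta$ be the oriented angle between $g$ and $\tilde g$. Put $\Omega(t)=\frac12[\omega(\frac D2+t)+\omega(\frac D2-t)]$, which is even and nondecreasing in $|t|$. Then (7) reads
$$W=\mathbb E\Big[\cos^2\vartheta\;\Omega\Big(\frac{\varphi(U)-\varphi(\tilde U)}2\Big)+\sin^2\vartheta\;\Omega\Big(\frac{\varphi(U)+\varphi(\tilde U)}2\Big)\Big].$$
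Since $\varphi'\ge\frac12$ by (3),
$$W\ge\mathbb E\,\Omega(D/4)+\mathbb E[\Xi\sin^2\vartheta],\qquad \Xi=\Omega\Big(\frac{U+\tilde U}4\Big)-\Omega\Big(\frac D4\Big)\ge0. \tag{14}$$

For independent exponentials $E_1,E_2$ of mean one and $b,b'>0$,
$$\mathbb E\omega(bE_1)=f(b):=\frac{b^2}{1+b},\qquad \mathbb E\omega(bE_1-b'E_2)=\frac{bf(b)+b'f(b')}{b+b'}. \tag{15}$$
By (ii), the first term of (14) equals $\frac12[f(3s/4)+f(s/4)]$.

For the second term, the joint density of $(U,\tilde U,\vartheta)$ is
$$\frac1{2\pi s^2}\exp\Big(-\frac{U+\tilde U-2\sqrt{yU\tilde U}\cos\vartheta}{s^2}\Big).$$
Pair $\vartheta$ with $\vartheta+\pi$ and use $\cosh\ge1$. With $u=s^2$, and regarding $\Xi$ as a function of $(U,\tilde U)$, (15) gives
$$\mathbb E[\Xi\sin^2\vartheta]\ge\frac u2\,\mathbb E\,\Xi(uE_1,uE_2)=\frac u8\big[f(3u/4)-f(u/4)\big]\ge\frac{19}{560}u^3.$$
The last step holds because $u^{-2}[f(3u/4)-f(u/4)]=\frac9{16+12u}-\frac1{16+4u}$ is decreasing and equals $19/70$ at $u=1$.

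Consequently,
$$\frac W{s^2}+0.0068s^2\ge Q(s):=\frac9{32+24s}+\frac1{32+8s}+\frac{19}{560}s^4+0.0068s^2.$$
The function $Q$ is convex, with $Q(0.8)>0.22$ and $-0.008<Q'(0.8)<0$. Its tangent at $0.8$ shows that $Q>0.218$ on $[0,1]$. By (5), condition $(*)$ holds for all $q\ge2$. ∎

### Theorem 2 for $n<2k$

Here $\Pi=2^{n-k}$, and the bound $\mathcal S_\infty\le2^{n-k}$ is known. For completeness we recall Ball's argument, which proves it for all $n\ge k$ by induction on $n$. The case $n=k$ is trivial.

Suppose some $c_i=|v_i|^2$ is at most $\frac12$, possibly zero. Deleting coordinate $i$ multiplies volumes in $H$ by $1-c_i\ge\frac12$ and maps the section into a section of $\mathbb D^{n-1}$. The induction hypothesis applies.

Otherwise every $b_i=1-c_i$ is less than $\frac12$, and $\sum b_i=n-k$. Let $j(t)=2J_1(t)/t$, where $J_1$ is the Bessel function. Fourier inversion and the geometric Brascamp–Lieb inequality [2] on $H^\perp$ give
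$$\mathcal S_\infty(H)=(4\pi)^{k-n}\int_{H^\perp}\prod_ij(|x_i|)\,dx\le\prod_{b_i>0}\Big(\frac1{2b_i}\int_0^\infty|j(t)|^{1/b_i}\,t\,dt\Big)^{b_i}.$$
Oleszkiewicz and Pełczyński [14] proved that $\int_0^\infty|j(t)|^m\,t\,dt\le4/m$ for real $m\ge2$. So the product is at most $2^{n-k}$. ∎

## 6. Proof of Proposition 4

Since $k\nmid n$, a balanced subspace has blocks of both sizes. The ratio $\mathcal S_p$ is multiplicative over direct sums on disjoint sets of coordinates. It therefore suffices to treat $k=2$ and $n=2q+1$.

For a unit vector $z\in\mathbb R^2$, let
$$H_z=\{(x_1,\dots,x_1,\ x_2,\dots,x_2,\ x\cdot z):x\in\mathbb R^2\},$$
where $x_1$ and $x_2$ each appear $q$ times. Then
$$\mathcal S_p(H_z)=\sqrt{q(q+1)}\;q^{-2/p}\,m_z(p),\qquad m_z(p)=Z^{-2}\int_{\mathbb R^2}e^{-|x_1|^p-|x_2|^p-|x\cdot z|^p/q}\,dx.$$
Take $z=(1,1)/\sqrt2$ and $z_0=(1,0)$, so that $H_{z_0}$ is balanced. Put
$$\Phi(p)=\log\mathcal S_p(H_z)-\log\mathcal S_p(H_{z_0}).$$
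Clearly $\Phi(2)=0$.

On $2\le p\le3$, both $m_z$ and $m_{z_0}$ are bounded below by a positive absolute constant. Differentiation under the integral sign shows that $1-m_z$, $1-m_{z_0}$ and their first two derivatives are $O(1/q)$ there, uniformly in $p$. Hence $|\Phi''|\le C/q$ for an absolute constant $C$.

At $p=2$, under the density proportional to $e^{-|x|^2}$ on any subspace $H$, the coordinate $x_i$ is Gaussian with variance $c_i/2$. Differentiating the integral formula for $\mathcal S_p$ therefore gives
$$\frac{\partial}{\partial p}\log\mathcal S_p(H)\Big|_{p=2}=\frac14\sum_ic_i\log\frac1{c_i}.$$
In both subspaces the last $c_i$ equals $1/(q+1)$. For $H_{z_0}$, the other values are $1/q$ and $1/(q+1)$, each occurring $q$ times. For $H_z$, all $2q$ of them equal the midpoint of these two numbers.

Since $(-t\log t)''\le-q$ for $t\le1/q$,
$$\Phi'(2)\ge\frac14\cdot2q\cdot\frac q8\cdot\frac1{q^2(q+1)^2}\ge\frac1{64q^2}.$$
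Thus, on $[2,3]$,
$$\Phi(p)\ge\frac{p-2}{64q^2}-\frac{C(p-2)^2}{2q}.$$
This is positive for $0<p-2<c/q$, where $c=\min\{1,1/(32C)\}$. ∎
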